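\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\g}{\mathbf g}
\newcommand{\R}{\mathbf R}
\newcommand{\Sv}{\mathbf S}
\begin{document}
\begin{center}
{\Large\bf Plasma Resonance in Layered Superconductors with Pinned Pancake Vortices.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction.}
The resonant microwave absorption discovered in Bi 2:2:1:2 \cite{exp} was soon attributed to the Josephson plasma mode. Below the irreversibility line its squared frequency falls with the perpendicular field as $B^{-\mu}$, with $\mu$ between 0.8 and 1. The explanation by Bulaevskii, Pokrovsky and Maley \cite{BPM}, reviewed in Section 6 of \cite{P}, has two steps. First, the plasma frequency is expressed through the interlayer phase difference $\varphi$ and the zero-field frequency $\Omega_0$:
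\begin{equation}
\Omega_{pl}^2=\Omega_0^2\av{\cos\varphi}. \label{old}
\end{equation}
Second, the average is replaced by a Debye--Waller factor. This gives $B^{-\mu_0}$, where $\mu_0$ depends on the disorder and can be arbitrarily large.

The second step has been refined several times. Daemen et al.\ \cite{daemen} made it self-consistent. Koshelev, Glazman and Larkin \cite{KGL} found that a small Josephson energy survives above the decoupling field. The replica variational theory of Horovitz \cite{hor} contains, in our notation, a scaling exponent $1/(1-\mu_0)$ and a threshold $\mu_0=1/2$.

Less is known about the first step. Bulaevskii et al.\ \cite{width} attributed the line width in the glass to the randomness of $\cos\varphi$. For the vortex liquid, Koshelev \cite{kosh} derived the law $1/BT$. Koshelev and Bulaevskii \cite{KB,KBM} calculated the line shape there by the self-consistent Born and optimal fluctuation methods, and found a logarithmic downward shift from (\ref{old}). That theory needs a line that is narrow compared with its frequency. In the pinned state there is no such small parameter. One has only scaling estimates of the Larkin type, as for other pinned media \cite{FL}.

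Here we locate the absorption line of the pinned state without a Gaussian, variational or Born approximation. For statistically independent layers we prove that its squared frequency is of order $B^{-\mu}$ with
\begin{equation}
\mu=\min\left(1,\ \frac{\mu_0}{1-\mu_0}\right)\quad(\mu_0<1),\qquad \mu=1\quad(\mu_0\ge1). \label{mu}
\end{equation}
There is no logarithmic factor except at $\mu_0=1/2$. We also prove that Eq.~(\ref{old}) fails for $\mu_0\ge1/2$, where it overestimates the squared resonance frequency by a factor of order $\ln B$. The scale itself is the one suggested by Larkin's argument. As far as we know, the two-sided bounds on the spectrum, and the resulting failure of (\ref{old}), are new.

Section 2 defines the model and Section 3 states the result. Section 4 checks its assumptions for a randomly displaced pancake lattice. The proof occupies Sections 5--8, which treat the disorder averages, the static phase, the response and the line. Section 9 lists the conclusions.

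Below, $C$ and $c$ are positive constants independent of $B$, and $x\asymp y$ means $cy\le x\le Cy$.

\section{Phase oscillations at fixed vortex positions.}
We use the Lawrence--Doniach model in the form of \cite{KBM}, at zero temperature and with immobile pancakes. Quasiparticle currents and the charging of layers are neglected. The unit of length is $a=(\phi_0/B)^{1/2}$, and the small parameter is
\[
b=a^2/\lambda_J^2=B_{J\perp}/B ,
\]
where $\lambda_J$ is the Josephson length. Let $\Psi_n(x)$, with $|\Psi_n|=1$, be the phase factor created by the pancakes of layer $n$. Then $\varphi_n=w_n+\arg(\Psi_{n+1}\bar\Psi_n)$, where $w_n$ is the regular phase. The energy density is
\begin{equation}
e(w)=\av{\tfrac12\nabla w\cdot L\nabla w-\re\zeta e^{iw}},\qquad \zeta_n=b\,\Psi_{n+1}\bar\Psi_n. \label{en}
\end{equation}
The inductance matrix is $L=K^{-1}$, where
\[
(Ku)_n=(2+\kappa)u_n-u_{n+1}-u_{n-1},\qquad \kappa=d^2/\lambda_{ab}^2>0,
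\]
and $d$ is the layer spacing.

The $\Psi_n$ are independent and identically distributed. Their law, in units of $a$, does not depend on $B$ and is invariant under the translations of some lattice. We write $\mathbb E$ for the disorder average. The brackets also include an average over a common shift of the origin, which makes $\zeta$ a stationary random field. We put $\|u\|_p=\av{|u|^p}^{1/p}$.

Independence of the layers implies that the correlator
\[
s(x)=b^{-2}\av{\zeta_n(x)\bar\zeta_n(0)}
\]
is nonnegative. It is continuous, and $s(0)=1$. For some $\eta>0$, with $\bar s(x)=(1+|x|)^{-\eta}$, we assume:

\medskip\noindent
(A1) For every $k$, with $\pi$ running over permutations,
\[
\Big|\mathbb E\prod_{i=1}^k\Psi(x_i)\bar\Psi(y_i)\Big|\le C_k\sum_\pi\prod_i\bar s(x_i-y_{\pi i})^{1/2}.
\]
(A2) If $\eta\le2$, then $s(x)\ge c\,\bar s(x)$ at large $|x|$.

\medskip\noindent
Any faster decay of correlations is included in the case $\eta>2$. The Debye--Waller factor of \cite{P} is $(a/\lambda_J)^{\eta/2}=b^{\eta/4}$, so $\mu_0=\eta/4$.

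A ground state is a minimizer of (\ref{en}) among random fields $w$ for which $(\zeta,e^{iw})$ is stationary and $\|\nabla w\|_2<\infty$. A minimizer exists. Indeed, $\|\nabla w\|_2$ is bounded along a minimizing sequence, so the joint laws are tight in $L^2_{loc}$ by Rellich's theorem, and $e$ is lower semicontinuous. The first and second variations give
\begin{equation}
\nabla^2w=K\,\im\zeta e^{iw},\qquad H\equiv-L\nabla^2+V\ge0,\qquad V=\re\zeta e^{iw}. \label{EL}
\end{equation}
The operator $H$ acts on square integrable stationary fields. Its spectral value $\lambda$ corresponds to the frequency $\omega=\Omega_0(\lambda/b)^{1/2}$.

Let $\nu$ be the spectral measure of $H$ in the uniform state $1$. It is a probability measure, which we regard as a measure in $\lambda$ or in $\omega$ as convenient. The response to a uniform field along the $c$-axis is \cite{KBM}
\begin{equation}
\frac{\epsilon_\infty}{\epsilon(\omega)}=\int\frac{\omega^2\,d\nu(\omega')}{\omega^2-\omega'^2}.
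\end{equation}
Thus $\nu$ is the distribution of oscillator strength, and the absorbed power is proportional to $\omega^2d\nu/d\omega$. Since $H1=V$, the right side of (\ref{old}) equals $\int\omega^2d\nu$. Equation (\ref{old}) is therefore a sum rule, and it need not give the position of the line.

\section{Field dependence of the resonance.}
Define a wave number $m$ and a frequency $\Omega_*$ by
\begin{equation}
m^2=b^2\sigma(1/m),\qquad \sigma(r)=\int_{|x|<1+r}\bar s\,d^2x,\qquad \Omega_*^2=\Omega_0^2\,\frac{m^2}{b}.
\end{equation}
Solving for $m$ gives
\begin{equation}
\frac{\Omega_*^2}{\Omega_0^2}\asymp
\begin{cases}b^{\eta/(4-\eta)},&\eta<2,\\ b\ln(1/b),&\eta=2,\\ b,&\eta>2,\end{cases}\label{law}
\end{equation}
which is the law (\ref{mu}).

\medskip\noindent
{\bf Theorem.} {\it Assume (A1) and (A2). For small $b$ every ground state has the following properties.

(i) For each $0<\alpha<1$ and all $t\ge1$, $\ \nu(\omega>t\Omega_*)\le C_\alpha t^{-1-\alpha}$.

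(ii) For each $t\ge1$ there is $c_t>0$ such that $\nu(\omega>t\Omega_*)\ge c_t$ whenever $b\le b_0(t)$.

(iii) For $\eta<2$, $\av{\cos\varphi}\asymp b^{\eta/(4-\eta)}$. For $\eta=2$, $\av{\cos\varphi}\asymp b\ln^2(1/b)$. For $\eta>2$, with $s_0=\int s\,d^2x$,}
\begin{equation}
\av{\cos\varphi}=\frac{(2+\kappa)s_0}{4\pi}\,b\ln\frac1b+O\Big(b\sqrt{\ln(1/b)}\Big). \label{cos}
\end{equation}

By (i) and (ii), a finite fraction of the oscillator strength lies between $\Omega_*$ and $C\Omega_*$, and the mean frequency $\bar\omega=\int\omega\,d\nu$ obeys $\bar\omega\asymp\Omega_*$.

The maximum of absorption lies on the same scale. The power averaged over an octave is of order $\omega\,\nu([\omega,2\omega])$. This is at most $\omega$ at low frequency, at most $C\Omega_*(\Omega_*/\omega)^\alpha$ at high frequency, and at least $c\Omega_*$ for some octave in the above window. So its maximum is at $\omega\asymp\Omega_*$.

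The line does not become narrow in strong fields. Taking $t\Omega_*\ge2\bar\omega$ in (ii) gives $\int|\omega-\bar\omega|\,d\nu\ge c\,\bar\omega$.

For $\eta\ge2$, statement (iii) gives
\begin{equation}
\Omega_0^2\av{\cos\varphi}\big/\bar\omega^2\asymp\ln(B/B_{J\perp}).
\end{equation}
By (i), the weight above any fixed fraction of the frequency (\ref{old}) then tends to zero. The sum rule is dominated by the far wing of the line.

The perturbative result of \cite{KB} provides a check. In our notation their shift of $\omega^2/\Omega_0^2$ is $-(s_0/2\pi)\,b\ln(1/b)$, a small correction in the liquid. For $\kappa\ll1$ it is equal and opposite to the leading term of (\ref{cos}). In the pinned state the two cancel, and the resonance is determined by the remainder.

\section{Randomly displaced pancake lattice.}
Let the pancakes of layer $n$ sit at $l+u_{nl}$, where $l$ runs over a lattice of unit density. The displacements are independent and bounded, with a common rotation invariant probability density. They may be much larger than $a$. We show that (A1) and (A2) hold with
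\begin{equation}
\eta=2\pi\av{u^2}. \label{eta}
\end{equation}
Hence every $\eta>0$ occurs, and $\mu=1$ as soon as $\av{u^2}>a^2/\pi$ in ordinary units.

Use complex coordinates and divide out the phase of the ideal lattice, which cancels in $\zeta$. Differences of $\arg\Psi_n$ are then differences of $\sum_l\arg[1-u_{nl}/(x-l)]$. They converge, because their distant terms are independent, centred and $O(|l|^{-2})$. The overall phase of each layer is chosen uniformly at random.

For a neutral set of charges $q_i=\pm1$ at points $x_i$,
\[
\mathbb E\prod_i\Psi(x_i)^{q_i}=\prod_l\mathbb E\,e^{i\chi_l},\qquad \chi_l=\sum_iq_i\arg\Big(1-\frac u{x_i-l}\Big).
\]
Put $d_l=\min_i|x_i-l|$ and $E(l)=\sum_iq_i/(x_i-l)$. If $d_l$ exceeds a large constant $d_0$, then $\chi_l=-\im[uE(l)]+O(d_l^{-2})$, and $\mathbb E\chi_l=0$ by rotation invariance. Therefore
\[
\ln|\mathbb E\,e^{i\chi_l}|=-\tfrac14\av{u^2}|E(l)|^2+O(d_l^{-3}).
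\]
The errors have a bounded sum. So do the errors made in replacing the sum over $l$ by an integral. The integral is a two-dimensional Coulomb energy:
\[
\int_{d_l>d_0}|E|^2d^2l=-4\pi\sum_{i<j}q_iq_j\ln(1+|x_i-x_j|)+O(1).
\]
Thus the sites with $d_l>d_0$ contribute a factor whose modulus is
\begin{equation}
\asymp\prod_{i<j}(1+|x_i-x_j|)^{q_iq_j\eta/2}. \label{coul}
\end{equation}

The other factors have modulus at most one. Choose the closest pair of opposite charges. By the triangle inequality, the two factors in (\ref{coul}) joining this pair to any third charge have product at most $2^{\eta/2}$. Removing the pair and repeating gives (A1). This pairing argument is familiar from the sine-Gordon theory \cite{HS}.

For (A2), take two distant points $x$ and $y$. A site $l$ near $x$ contributes $|\mathbb E\,e^{i\arg(x-l-u)}|+O(|x-y|^{-1})$. The first term equals $|\nabla_x\mathbb E|x-l-u||$. The function $\mathbb E|x-l-u|$ is convex and radial about $l$, with a strict minimum there. Its gradient is therefore bounded away from zero for $|x-l|\ge1/4$. The same holds near $y$. Both points are at least $1/4$ away from all sites for a fraction at least $1-\pi/8$ of the shifts. Together with (\ref{coul}), this proves (A2).

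\section{Averaging of the vortex phase factor.}
Put $\eta_1=\min(\eta,1)$. Since $\bar s$ is radially decreasing and $\sigma(r)\ge c(1+r)^2\bar s(r)$,
\begin{equation}
\int_{|x-y|<r}\bar s(x)\,d^2x\le C\sigma(r)(1+|y|/r)^{-\eta_1}. \label{disc}
\end{equation}
Call $\phi_r$ a kernel of range $r$ if $\int(1+|x|/r)^k|\phi_r|^2d^2x\le C_kr^{-2}$ for all $k$. Let $v_r^2=b^2\sigma(r)/r^2$. For two such kernels, (\ref{disc}) gives
\[
\Gamma(x)\equiv b^2\,(|\phi_r|*|\phi'_r|*\bar s)(x)\le Cv_r^2(1+|x|/r)^{-\eta_1}.
\]
A correlator of $\zeta_n$ is a product of two single-layer correlators. By (A1) it is bounded by a sum over pairings of products of $b^2\bar s$. Hence for all finite $p$
\begin{equation}
\|\phi_r*\zeta\|_p\le C_pv_r. \label{mom}
\end{equation}

Next let $J$ be the product of $\phi_r*\zeta_n$ with one of $\phi'_r*\zeta_n$, $\phi'_r*\zeta_{n\pm1}$ or $\phi'_r*\bar\zeta_{n\pm1}$. The factor $\phi_r'*\bar\zeta_n$ is excluded. The correlator $\av{J(x)\bar J(y)}$ involves four integration points, two attached to $x$ and two to $y$.

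By (A1) its integrand is bounded by a sum of terms $Cb^4(\Pi_1\Pi_2)^{1/2}$, where each $\Pi_i$ is a product of two factors $\bar s$ along a pairing. One of the pairings always joins the $x$-points to the $y$-points. For one junction both do, and for adjacent junctions the two outer layers supply such a pairing. The Cauchy--Schwarz inequality gives
\[
|\av{J(x)\bar J(y)}|\le Cv_r^4(1+|x-y|/r)^{-\eta_1}.
\]
Smoothing over a range $\varrho\ge r$ thus gains a power of $r/\varrho$ in $L^2$. Interpolating with (\ref{mom}), we obtain
\begin{equation}
\|\phi_\varrho*J\|_p\le C_pv_r^2(r/\varrho)^{\gamma},\qquad\gamma=\gamma(p)>0. \label{dec}
\end{equation}

Now fix any $M\ge m$ and take $1/M$ as the unit of length. This divides $\zeta$ and $H$ by $M^2$. Define
\begin{equation}
\psi=(1-\nabla^2)^{-1}\zeta,\qquad\delta=\frac mM,\qquad v=\frac{b\,\sigma(1/M)^{1/2}}M\le\delta.
\end{equation}
Let $P_j$, $j\ge0$, be the smooth dyadic (Littlewood--Paley) decomposition. Here $P_0$ keeps wave numbers $\lesssim1$ and $P_j$ keeps those of order $2^j$. Let $Q$ denote any of
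\[
\nabla\psi_n\cdot\nabla\psi_n,\qquad\nabla\psi_n\cdot\nabla\psi_{n\pm1},\qquad\nabla\psi_n\cdot\nabla\bar\psi_{n\pm1}.
\]
Then
\begin{equation}
2^j\|P_j\psi\|_p+\|\nabla P_j\psi\|_p\le C_pv,\qquad\|P_jQ\|_p\le C_pv^2(1+j). \label{noise}
\end{equation}
The first bound is (\ref{mom}), since $rv_r$ increases with $r$.

For the second, expand both factors of $Q$ in dyadic pieces. Among the terms with both indices at most $j+3$, only $O(1+j)$ survive $P_j$, and each is $O(v^2)$. The remaining surviving terms have comparable indices $i>j$. By (\ref{dec}) they are $O(v^22^{-\gamma(i-j)})$, which is summable.

The only product without such a bound is $|\nabla\psi_n|^2$. Its mean is logarithmically large for $\eta\ge2$.

\section{Static distribution of the phase.}
We subtract from $\nabla w$ its direct response to the disorder. The method is adapted from paracontrolled calculus \cite{GIP} and from the variational approach of \cite{BG}. Put
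\begin{equation}
\g=\g'+i\g''=e^{iw}\nabla\psi,\qquad\R=\nabla w+K\g'',\qquad\xi=\re e^{iw}\psi.
\end{equation}
We write $\mathcal Q$ for any finite linear combination of terms $e^{i(w_n\pm w_{n'})}Q$ and their conjugates. Direct multiplication gives
\begin{equation}
\g'\cdot K\g''=\mathcal Q,\qquad\g''\cdot K\g''=\tfrac12(2+\kappa)|\nabla\psi|^2+\mathcal Q. \label{alg}
\end{equation}
Substitute $\zeta=\psi-\nabla^2\psi$ and integrate by parts. For any admissible $w$,
\begin{align}
\av V&=\av\xi-\av{\g''\cdot\R}+\av{\g''\cdot K\g''},\label{V}\\
e(w)&=\tfrac12\av{\R\cdot L\R}-\tfrac12\av{\g''\cdot K\g''}-\av\xi.\label{sq}
\end{align}
Until further notice we take $M=m$, so that $v=1$.

\medskip\noindent{\it Smoothness of $e^{iw}$.}
Fix $0<\alpha<1$ and let
\[
\Theta=\sup_y|y|^{-\alpha}\|e^{iw(\cdot+y)}-e^{iw}\|_2 .
\]
This is finite because $\|\nabla w\|_2$ is finite. A dyadic piece of $e^{iw}$ with index $i\ge1$ is bounded and has $L^2$ norm at most $C\Theta2^{-\alpha i}$. Its $L^4$ norm is therefore at most $C(\Theta2^{-\alpha i})^{1/2}$.

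Consider $P_j(e^{iw}\nabla P_i\psi)$. For $i\le j+3$ its $L^2$ norm is bounded by (\ref{noise}). For larger $i$, only the pieces of $e^{iw}$ with index close to $i$ contribute. Summing over $i$ gives $\|P_j\g\|_2\le C(1+j+\Theta^{1/2})$. For $|y|\le1$ it follows that
\[
\|w(\cdot+y)-w\|_2\le C\sum_j\min(|y|,2^{-j})\|P_j\nabla w\|_2\le C|y|^\alpha(1+\|\R\|_2+\Theta^{1/2}).
\]
Hence $\Theta\le C(1+\|\R\|_2)$. Pairing the dyadic pieces of $e^{i(w_n\pm w_{n'})}$ with those of $Q$ gives $|\av{\mathcal Q}|\le C(1+\Theta)$. Equation (\ref{sq}) becomes
\begin{equation}
e(w)=\tfrac12\av{\R\cdot L\R}-\tfrac14(2+\kappa)\av{|\nabla\psi|^2}+O(1+\|\R\|_2). \label{e2}
\end{equation}
The large middle term does not depend on $w$.

\medskip\noindent{\it A trial state.}
Start from $w^{(0)}=0$ and set
\[
w^{(j+1)}=w^{(j)}-K\,\im(G_jP_j\psi),\qquad G_j=(P_0+\dots+P_j)e^{iw^{(j)}}.
\]
The factor $G_j$ is bounded. So the $j$-th increment has $L^4$ norm $O(2^{-j})$, and it contains only wave numbers $O(2^j)$. Thus $w^{(j)}$ converges to a stationary field $w$, with $\|w-w^{(j)}\|_4\le C2^{-j}$ and $\|\nabla w^{(j)}\|_4\le Cj$. Consequently $\|\nabla G_j\|_4\le Cj$ and $\|e^{iw}-G_j\|_4\le C(1+j)2^{-j}$. For this state
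\[
\R=K\sum_j\im\big[(e^{iw}-G_j)\nabla P_j\psi-P_j\psi\,\nabla G_j\big],
\]
so $\|\R\|_2\le C\sum_j(1+j)2^{-j}\le C$.

Compare a ground state with this trial state in (\ref{e2}), and use $L\ge1/(4+\kappa)$. We find that in a ground state
\begin{equation}
\|\R\|_2\le C,\qquad\Theta\le C_\alpha\qquad(M=m). \label{gs}
\end{equation}

\medskip\noindent{\it The average cosine.}
Return for a moment to the unit $a$. Equations (\ref{alg}), (\ref{V}) and (\ref{gs}) give
\[
b\av{\cos\varphi}=\tfrac12(2+\kappa)\|\nabla\psi\|_2^2+O(m^2+m\|\nabla\psi\|_2).
\]
The Fourier transform of $k^2/(k^2+m^2)^2$ is $(2\pi)^{-1}\ln_+(1/m|x|)+O(e^{-m|x|/2})$. Hence
\[
\|\nabla\psi\|_2^2=\frac{b^2}{2\pi}\int_{|x|<1/m}s(x)\ln\frac1{m|x|}\,d^2x+O(m^2).
\]
This proves (iii) for $\eta\ge2$, and the upper bound in (iii) for $\eta<2$. The matching lower bound will follow from (ii) and the sum rule.

\medskip\noindent{\it Other values of $M$.}
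In the unit $1/m$ we have $\|P_j\zeta\|_2\le C2^j$. Replacing $m$ by $M=m/\delta$ changes $\nabla P_j\psi$ by $O(\min(1,\delta^{-2}4^{-j}))$ in $L^2$. The sum over $j$ is $O(\ell)$, where $\ell=1+\ln(1/\delta)$. Pairing the dyadic pieces of $e^{iw}$ and $\psi$ also gives
\[
|\av\xi|\le C\sum_j\frac{2^{j(1-\alpha)}}{\delta^{-2}+4^j}.
\]
Thus, for every $M\ge m$ and in the unit $1/M$,
\begin{equation}
\|\R\|_2\le C\delta\ell,\qquad|\av\xi|\le C_\alpha\delta^{1+\alpha}. \label{RM}
\end{equation}

\section{Response to a uniform electric field.}
We keep the unit $1/M$ and study
\[
f=1+h=(H+1)^{-1}1 .
\]
This is the response at the imaginary frequency corresponding to $M$. We compare $h$ with its first-order approximation
\[
h_0=-(1-L\nabla^2)^{-1}(1-\nabla^2)\xi .
\]
The aim of this section is the estimate
\begin{equation}
\|h-h_0\|_1\le C\delta\ell\,(\delta+\|h\|_2). \label{key}
\end{equation}

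\medskip\noindent{\it Cancellation of the large term.}
Put $F=fe^{iw}$, $\Sv=\nabla h+K(f\g')$ and $W=\re\nabla F\cdot\nabla\psi$. From (\ref{EL}), (\ref{alg}) and $\nabla^2h=K(Vf+h)$ we obtain
\begin{align}
\nabla\cdot\R&=K\big[\im e^{iw}\psi+\g'\cdot\R+\mathcal Q\big],&\nabla\times\R&=K\,\im\nabla e^{iw}\times\nabla\psi,\label{dR}\\
\nabla\cdot\Sv&=K\big[h+\re F\psi+W\big],&\nabla\times\Sv&=K\,\re\nabla F\times\nabla\psi.\label{dS}
\end{align}
Since $W=\g'\cdot\nabla f-f\g''\cdot\nabla w$, we also have
\begin{equation}
W=\g'\cdot\Sv-f\g''\cdot\R+\big[f\g''\cdot K\g''-\g'\cdot K(f\g')\big]. \label{W}
\end{equation}
The diagonal part of the bracket is $-(2+\kappa)f\,\re(\g\cdot\g)$. The term $|\nabla\psi|^2$ has cancelled, and the bracket is a sum of terms $f_{n'}\mathcal Q$. This is why the logarithm in (\ref{cos}) is absent from the resonance frequency.

\medskip\noindent{\it Local norms.}
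Cover each layer by unit discs centred at integer points, and label the discs by $z\in\mathbb Z^3$. Let $|u|_\beta$ be the H\"older--Besov norm $C^\beta=B^\beta_{\infty,\infty}$ of $u$ times a smooth cutoff for the disc $z$. On the right side of an inequality, such quantities mean their maximum over a bounded neighbourhood of $z$. This convention accounts for the cutoffs and for $K$.

We use the standard interpolation inequalities, the embedding $L^2\subset C^{-1}$, and the following estimates (see \cite{BCD}, Chapter 2):
\begin{align}
|uu'|_\beta&\le C|u|_{\beta'}|u'|_\beta\qquad(-\beta'<\beta\le\beta'),\label{prod}\\
|\nabla u\times\nabla u'|_{\beta+\beta'-2}&\le C|u|_\beta|u'|_{\beta'}\qquad(\beta,\beta'<1<\beta+\beta'),\label{jac}\\
|\Sv|_{1/2}&\le C\big(|\nabla\cdot\Sv|_{-1/2}+|\nabla\times\Sv|_{-1/2}+|\Sv|_{-2}\big).\label{ell}
\end{align}
The last is the interior elliptic estimate, valid for any vector field. To check (\ref{jac}), bound the dyadic terms of unequal frequency directly, and write those of comparable frequency as $\nabla\times(P_ju\,\nabla P_{j'}u')$.

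We shall also use a simple iteration. Suppose that $X_z\ge0$ grows at most polynomially and satisfies $X\le\frac12X+A$, with the neighbourhood convention on the right. Repeated substitution gives
\begin{equation}
X_z\le C\sum_{z'}e^{-c|z-z'|}A_{z'}. \label{it}
\end{equation}
The growth condition holds almost surely for all the norms below. At fixed $b$ and $M$ the field $\zeta$ is bounded. By elliptic regularity these norms are then polynomially bounded by local $L^2$ norms of $\nabla w$ and $h$, to which the Borel--Cantelli lemma applies.

Fix $\tau=1/20$ and define
\[
N=|\psi|_{1-\tau}+\sum_Q|Q|_{-\tau}^{1/2}.
\]
Let $Y$ and $U$ be the $L^2$ norms of $\R$ and $h$ on the disc. By (\ref{noise}) with large $p$ and the Besov embedding, and by (\ref{RM}),
\[
\|N\|_2\le C\delta,\qquad\|Y\|_2\le C\delta\ell,\qquad\|U\|_2\le C\|h\|_2.
\]
Let $\mathcal G$ be the event that $N_z+Y_z\le(1+|z|)^2$ for all $z$. By Chebyshev's inequality its complement has probability at most $C\delta^2\ell^2$. We write $\Pi$ for any factor of the form $C(1+|z|)^C$.

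\medskip\noindent{\it The static phase.}
Let $X=|\R|_{1/2}+|\nabla w|_{-\tau}$. The H\"older seminorm of $w$ of order $1-\tau$ is at most $CX$. Interpolation gives
\begin{gather*}
|e^{iw}|_{2\tau}\le C(1+X)^{2/19},\qquad|e^{iw}|_{1/2+\tau}\le C(1+X)^{11/19},\\
|\R|_{2\tau}\le CY^{4/15}X^{11/15}.
\end{gather*}
Apply (\ref{prod})--(\ref{ell}) to (\ref{dR}) and to $\nabla w=\R-K\g''$. The result is
\[
X\le C\Big[Y+(N+N^2)(1+X)^{11/19}+\big(1+N(1+X)^{2/19}\big)Y^{4/15}X^{11/15}\Big].
\]
Every power of $X$ here is less than one, since $2/19+11/15<1$. Young's inequality gives
\[
X\le\tfrac12X+C(1+N+Y)^C(N+Y).
\]
By (\ref{it}), $X\le\Pi$ on $\mathcal G$, and
\begin{equation}
\|1_{\mathcal G}X\|_2\le\Pi\,\delta\ell. \label{X}
\end{equation}

\medskip\noindent{\it The oscillating phase.}
Let $Z=|\Sv|_{1/2}+|h|_{1-\tau}$. On $\mathcal G$, Eq.~(\ref{W}) and the definition of $\Sv$ give
\begin{align}
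|W|_{-\tau}&\le\Pi N\big[|\Sv|_{2\tau}+(X+N)(1+|h|_{2\tau})\big],\label{Wb}\\
|h|_{1-\tau}&\le C|\Sv|_{2\tau}+CU+\Pi N(1+|h|_{2\tau}),\nonumber\\
|\Sv|_{-2}&\le CU+\Pi N(1+|h|_{2\tau}).\nonumber
\end{align}
By (\ref{jac}), $|\nabla\times\Sv|_{-1/2}\le\Pi N(1+|h|_{1/2+\tau})$. Inserting these bounds in (\ref{dS}) and (\ref{ell}), we get
\[
Z\le\Pi\big(N+U+|\Sv|_{2\tau}+|h|_{1/2+\tau}\big).
\]
By interpolation, $\Pi|\Sv|_{2\tau}\le\frac14Z+\Pi|\Sv|_{-2}$ and $\Pi|h|_{1/2+\tau}\le\frac14Z+\Pi U$. Use the first inequality, then the bound on $|\Sv|_{-2}$, then the second inequality. This gives $Z\le\frac12Z+\Pi(N+U)$. By (\ref{it}),
\begin{equation}
\|1_{\mathcal G}Z\|_2\le\Pi\,(\delta+\|h\|_2). \label{Z}
\end{equation}

\medskip\noindent{\it The remainder.}
The product rule gives the identity
\[
Vf=(1-\nabla^2)\xi+\rho,\qquad\rho=(1-\nabla^2)(h\xi)+\nabla\cdot\re(\psi\nabla F)+W.
\]
Hence $h-h_0=-(1-L\nabla^2)^{-1}\rho$. On $\mathcal G$ we have $|\nabla F|_{-\tau}\le\Pi(X+Z)$, so (\ref{prod}) and (\ref{Wb}) give
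\[
|\rho|_{-1-\tau}\le\Pi N(N+X+Z).
\]
The symbol of $(1-L\nabla^2)^{-1}$ is $K_q/(k^2+K_q)$, where $K_q=2-2\cos q+\kappa$. This operator gains two derivatives. Because $\kappa>0$, its kernel decays exponentially both along and across the layers. Therefore
\[
|h-h_0|(0)\le C\sum_ze^{-c|z|}|\rho|_{-1-\tau,\,z}.
\]
By (\ref{X}), (\ref{Z}) and the Cauchy--Schwarz inequality, the event $\mathcal G$ contributes at most $C\delta(\delta\ell+\|h\|_2)$ to $\|h-h_0\|_1$. Its complement contributes at most $C\delta\ell(\|h\|_2+\|h_0\|_2)$, and $\|h_0\|_2\le C\|\xi\|_2\le C\delta$. This proves (\ref{key}).

\section{Position and width of the line.}
With $\lambda$ in the original units, the spectral theorem gives
\begin{equation}
\|h\|_2^2=\int\frac{\lambda^2\,d\nu}{(\lambda+M^2)^2}\le\int\frac{\lambda\,d\nu}{\lambda+M^2}=-\av h. \label{sp}
\end{equation}

\medskip\noindent{\it Upper bound.}
We have $\av{h_0}=-\av\xi$. Combining (\ref{sp}), (\ref{RM}) and (\ref{key}),
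\[
\|h\|_2^2\le C\delta^{1+\alpha}+C\delta\ell(\delta+\|h\|_2).
\]
Solving this inequality and substituting back into (\ref{key}), we find
\begin{equation}
\|h\|_2^2\le C_\alpha\delta^{1+\alpha},\qquad\|h-h_0\|_1\le C_\alpha\delta^{1+\alpha}. \label{fin}
\end{equation}
Since $\nu(\lambda\ge M^2)\le4\|h\|_2^2$, the choice $M=tm$ proves (i).

\medskip\noindent{\it Lower bound.}
Let $m\le M\le1$ in the original units. The kernel of $(1-\nabla^2)^{-1}$ is positive and $s\ge0$. Moreover, $\int_{|x|<r}s\asymp\sigma(r)$ for $r\ge1$. For $\eta\le2$ this follows from (A2), and for $\eta>2$ from $s(0)=1$ and continuity. Hence $\av{|\psi|^2}\ge cv^2$, while $\|\psi\|_4\le Cv$ by (\ref{noise}).

Now write
\[
2\av{\xi^2}=\av{|\psi|^2}+\re\av{e^{2iw}\psi^2}.
\]
Split $e^{2iw}$ into its average over a range $\varrho\ge1$ and the rest. For the first part, move the averaging onto $\psi^2$ and use (\ref{dec}). For the second, use (\ref{gs}) with $\alpha=1/2$. This gives
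\[
|\av{e^{2iw}\psi^2}|\le Cv^2\big[\varrho^{-\gamma}+(\varrho\delta)^{1/2}\big].
\]
Taking $\varrho=\delta^{-1/2}$ shows that $\|\xi\|_2\ge cv$ for small $\delta$. By H\"older's inequality,
\[
\|\xi\|_1\ge\|\xi\|_2^3/\|\xi\|_4^2\ge cv .
\]
Also $\xi=-[L+(1-L)(1-\nabla^2)^{-1}]h_0$, and this operator is bounded on $L^1$. So $\|h_0\|_1\ge cv$.

Summing (\ref{disc}) over discs gives $\sigma(1/m)\le C\delta^{\eta_1-2}\sigma(1/M)$, that is, $v\ge c\delta^{2-\eta_1/2}$. Choose $\alpha>1-\eta_1/2$ in (\ref{fin}). The error there is then much smaller than $v$, and for all $\delta$ below a fixed constant
\begin{equation}
\|h\|_2\ge\|h_0\|_1-\|h-h_0\|_1\ge c\,\delta^{2-\eta_1/2}.
\end{equation}
On the other hand, (\ref{sp}) implies
\[
\|h\|_2^2\le t^4\delta^4+\nu(\lambda>t^2m^2).
\]
Given $t$, fix $\delta$ so small that $t^4\delta^4$ is less than half of $c^2\delta^{4-\eta_1}$. The condition $M=m/\delta\le1$ holds for small $b$. Then $\nu(\lambda>t^2m^2)\ge\frac12c^2\delta^{4-\eta_1}$, which is (ii).

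Finally, $\Omega_0^2\av{\cos\varphi}=\int\omega^2d\nu\ge c_1\Omega_*^2$. This supplies the remaining bound in (iii) and completes the proof.

\section{Conclusions.}
1. For pinned pancakes in independent layers obeying (A1) and (A2), the mean frequency of the line and the maximum of the octave-averaged absorption are of order $\Omega_*$, Eq.~(\ref{law}). The assumptions hold for a randomly displaced lattice at every disorder strength.\\
2. The Debye--Waller exponent $\mu_0$ is replaced by (\ref{mu}). In this class of arrangements the exponent never exceeds one. For $\mu_0>1/2$ the squared frequency is of order $1/B$, with no logarithm. The measured exponents 0.8--1 are compatible with this.\\
3. For $\mu_0\ge1/2$ the formula $\Omega_{pl}^2=\Omega_0^2\av{\cos\varphi}$ is too large by a factor of order $\ln(B/B_{J\perp})$.\\
4. The mean deviation of the frequency remains comparable with the frequency itself as $B$ grows.\\
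5. The proof uses minimality only through (\ref{EL}) and (\ref{gs}). It therefore also covers stationary stable states whose energy density exceeds the minimum by $O(m^2)$.\\
6. The constants in (i) and (ii) depend on $\kappa$ and on the disorder, and have not been evaluated. The theorem does not exclude additional oscillator strength far below $\Omega_*$. Thermal fluctuations, mobile pancakes and correlations between layers are not treated.

\end{document}
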